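\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sl}{\mathbf{SL}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\Xinv}{X_{\mathrm{inv}}}
\newcommand{\Xdeg}{X_{\mathrm{deg}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}

\title{Quasihomogeneous Legendrian varieties via the Liouville form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

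\begin{abstract}
Buczy\'nski classified the Legendrian varieties made of pairs of commuting matrices with scalar product, and found among them a smooth Fano compactification of $\Sl_3$. We give a short proof of his classification, based on the logarithmic derivative of the determinant. We also recover his full description of the smooth cases, without computing any ideal or tangent cone.
\end{abstract}

\tableofcontents

\section{Introduction}

The first known smooth non-homogeneous Legendrian subvariety of a projective space with dimension greater than two was the $8$-fold of \cite{Bu}. It came out of a classification of the Legendrian subvarieties of a certain variety $Y$ of pairs of matrices. The closest earlier work is the following.
\begin{enumerate}
\item The original proof \cite{Bu}, presented again in \cite[ch.~H]{BuMono}, first shows that every Legendrian subvariety of $Y$ is invariant under $\Sl_m\times\Sl_m$. This uses the correspondence between quadrics and symplectic automorphisms from \cite{BuQuad}. It then analyses the orbits with the help of Strickland's results \cite{St}. The study of the resulting varieties uses their ideals and tangent cones, Bott's theorem, a theorem of \cite{BuToric} on projective automorphisms of Legendrian varieties, and the classification of smooth Legendrian varieties with ideal generated by quadrics \cite{BuQuad}.
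\item The hyperplane section theorem of \cite{BuHyp} gives a second construction of the $8$-fold. It does not give the classification.
\item Ruzzi \cite{Ru} describes the $8$-fold and its automorphisms using the theory of symmetric varieties.
\end{enumerate}

We prove the three main theorems of \cite{Bu} without any of these tools. The classification comes from the formula
\[
\theta=t\;d\log\frac{\det B}{\det A}
\]
for the Liouville form $\theta$ on the locus $AB=BA=t\Id$, $t\ne0$. All the singular cases are detected by exhibiting too many independent lines through one point. The smooth cases are identified by explicit maps.

\subsection{Notation and definitions}

We work over $\CC$, and $m\ge2$ is an integer.

\subsubsection{Vector space $V$ and forms $\omega$ and $\theta$}

Let $M$ be the space of $m\times m$ matrices, with standard basis $E_{ij}$. The adjugate of $A\in M$ is written $\adj A$. On $V:=M\oplus M$ we have the symplectic form and the Liouville form
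\[
\omega\big((A,B),(A',B')\big):=\tr(AB'-A'B),
\qquad
\theta:=\tr(A\,dB-B\,dA).
\]
Thus $\theta_v(w)=\omega(v,w)$ and $d\theta=2\omega$. To pass to the conventions of \cite{Bu}, transpose the second matrix.

\subsubsection{Legendrian subvarieties}

We write $\hat X$ for the affine cone over a projective variety $X$. We call $X\subset\PP(V)$ \emph{Legendrian} if at each smooth point of $\hat X$ the tangent space is $\omega$-isotropic of dimension $m^2$.

\subsubsection{Varieties $Y$, $\Xinv(m)$ and $\Xdeg(m,k)$}

For $0\le k\le m$ put
\begin{align*}
Y&:=\{[A,B]\mid AB=BA=t\Id\text{ for some }t\in\CC\},\\
\Xinv(m)&:=\overline{\{[g,g^{-1}]\mid g\in\Sl_m\}},\\
\Xdeg(m,k)&:=\{[A,B]\mid AB=BA=0,\ \rk A\le k,\ \rk B\le m-k\}.
\end{align*}
We regard $t=\frac1m\tr(AB)$ as a function on $\hat Y$. Where $t\neq0$, we set $\delta:=\det B/\det A$.

\subsubsection{Automorphisms $\psi_\mu$ and group $G$}

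For $\mu\in\CC^*$ let $\psi_\mu(A,B):=(\mu A,\mu^{-1}B)$. The group $G:=\Sl_m\times\Sl_m$ acts by $(u,v)\cdot(A,B):=(uAv^{-1},vBu^{-1})$, and this action preserves $\Xinv(m)$.

\subsection{Main results}

The following are the three main theorems of \cite{Bu}.

\begin{theo}\label{thm:class}
The irreducible Legendrian subvarieties of $\PP(V)$ lying in $Y$ are exactly the varieties $\psi_\mu(\Xinv(m))$ with $\mu\in\CC^*$ and the varieties $\Xdeg(m,k)$ with $0\le k\le m$.
\end{theo}

The proof occupies sections \ref{sec:form} and \ref{sec:class}, and it needs no outside results.

\begin{theo}\label{thm:inv}
\hfill
\begin{itemize}
\item[(a)] The variety $\Xinv(2)$ is linear.
\item[(b)] The variety $\Xinv(3)$ is a smooth compactification of $\Sl_3$, isomorphic to a hyperplane section of $Gr(3,6)$. It is Fano of index $5$, and $\cO(1)$ generates its Picard group. The identity component of its automorphism group is the image of $G$, and it is not homogeneous.
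\item[(c)] The variety $\Xinv(4)$ is the spinor variety $\mathbb S_6\subset\PP^{31}$.
\item[(d)] If $m\ge5$, then $\Xinv(m)$ is singular.
\end{itemize}
\end{theo}

In \cite{Bu} the group in (b) is simply called $G$. This must be read as the image of $G$, because the action has a kernel of order $3$. We prove the theorem in section \ref{sec:inv}. Besides basic properties of Grassmannians and spinors, we use the Lefschetz hyperplane theorem and Frobenius' description of the linear maps preserving the determinant. These facts are stated where they are needed.

\begin{theo}\label{thm:deg}
The smooth varieties among the $\Xdeg(m,k)$ are exactly the linear spaces $\Xdeg(m,0)$ and $\Xdeg(m,m)$, and $\Xdeg(2,1)$, which is the Segre variety $\PP^1\times\PP^1\times\PP^1\subset\PP^7$.
\end{theo}

This is proved in section \ref{sec:deg}.

\medskip

Several ingredients are borrowed. Lemma \ref{lem:cone} is standard in symplectic geometry. Graphs of multiples of $d\log f$, and their degenerations to conormal varieties, are a classical tool for prehomogeneous spaces \cite{SKKO}. The sets $N_k$ below are the conormal bundles studied in \cite{St}. The hyperplane section $Z$, its projection to $\PP(V)$, and the use of diagonal curves and of a rank one test point are from \cite{Bu}. Viewing elements of a spin group as pure spinors is also a known idea, see \cite{ABM}.

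\subsection{Generalisation: symmetric and skew-symmetric matrices}

Let $M'\subset M$ consist of the symmetric matrices or, for even $m$, of the skew-symmetric ones. Then $M'\oplus M'$ is a symplectic subspace of $V$. As $g$ runs over a component of $M'\cap\Sl_m$, the multiples of $(g,g^{-1})$ sweep out a cone of dimension $\dim M'$ on which $\delta=1$. So the arguments of section \ref{sec:form} also show that these variants of $\Xinv(m)$, introduced in \cite{Bu}, are Legendrian. We do not discuss their other properties.

\section{The Liouville form on $Y$}\label{sec:form}

\begin{lem}\label{lem:cone}
An irreducible subvariety $X\subset\PP(V)$ with $\dim\hat X=m^2$ is Legendrian if and only if $\theta$ restricts to zero on a smooth dense open subset of $\hat X$.
\end{lem}

\begin{proof}
At a smooth point $v$ of the cone we have $v\in T_v\hat X$. So if $T_v\hat X$ is isotropic, then $\theta_v=\omega(v,\cdot)$ vanishes on it. Conversely, if $\theta$ vanishes on a dense open subset, then so does $\omega=\frac12d\theta$. By continuity $\omega$ vanishes on the whole smooth locus.
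\end{proof}

\begin{prop}\label{prop:theta}
Let $S\subset\hat Y$ be a smooth locally closed subvariety.
\begin{itemize}
\item[(i)] If $t$ has no zero on $S$, then $\theta|_S=t\,d\delta/\delta$.
\item[(ii)] If $t=0$ on $S$, then $\theta|_S=0$.
\end{itemize}
\end{prop}

\begin{proof}
In case (i) we have $A=tB^{-1}$ and $B=tA^{-1}$, so
\[
\theta=t\tr(B^{-1}dB)-t\tr(A^{-1}dA)=t\,(d\log\det B-d\log\det A).
\]
In case (ii) a tangent vector $(A',B')$ at $(A,B)$ satisfies $A'B+AB'=0$. Multiplying on the left by $B$ gives $BA'B=0$. Hence $A'B$ is nilpotent, and $\theta(A',B')=-2\tr(A'B)=0$.
\end{proof}

\subsection{Subsets covering $\hat Y$}

For $\mu\in\CC^*$ and $0\le k\le m$ define
\begin{align*}
I_\mu&:=\{(\lambda\mu g,\ \lambda\mu^{-1}g^{-1})\mid \lambda\in\CC^*,\ g\in\Sl_m\},\\
N_k&:=\{(A,B)\mid AB=BA=0,\ \rk A=k\}.
\end{align*}

\begin{prop}\label{prop:cover}
All these sets are irreducible of dimension $m^2$. Moreover:
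\begin{itemize}
\item[(i)] The $I_\mu$ cover $\hat Y\cap\{t\ne0\}$, and $\delta=\mu^{-2m}$ on $I_\mu$. The closure of $I_\mu$ is the cone over $\psi_\mu(\Xinv(m))$.
\item[(ii)] The $N_k$ cover $\hat Y\cap\{t=0\}$. The closure of $N_k$ is the cone over $\Xdeg(m,k)$.
\end{itemize}
\end{prop}

\begin{proof}
The parametrisation $\CC^*\times\Sl_m\to I_\mu$ has finite fibres, because $t=\lambda^2$. The set $N_k$ is a vector bundle with fibre $\Hom(\CC^m/\im A,\ker A)$ over the variety of rank $k$ matrices, which is irreducible of dimension $m^2-(m-k)^2$. This proves the first claim.

For (i), given $(A,B)\in\hat Y$ with $t\neq0$, solve $\lambda^2=t$ and $(\lambda\mu)^m=\det A$, and take $g=A/(\lambda\mu)$. This shows $(A,B)\in I_\mu$. The rest follows from the definitions.

For (ii), the covering is clear. Since $\im B\subset\ker A$, the set $N_k$ lies in the cone over $\Xdeg(m,k)$. Let $(A,B)$ be a point of this cone with $\rk A<k$. Since $\rk B\le m-k$, both inclusions $\im A\subset\ker B$ and $\im B\subset\ker A$ are strict. Choose a column vector $v\in\ker B\setminus\im A$, and a row vector $\varphi$ vanishing on $\im B$ but not on $\ker A$. For $s\ne0$ the pair $(A+s\,v\varphi,B)$ is still in the cone, and its first matrix has rank $\rk A+1$. By descending induction on $\rk A$ we get $(A,B)\in\overline{N_k}$.
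\end{proof}

\section{Legendrian varieties in $Y$}

\subsection{Classification}\label{sec:class}

\begin{proof}[Proof of theorem \ref{thm:class}]
By proposition \ref{prop:cover}, the cone over each listed variety is irreducible of dimension $m^2$ and lies in $\hat Y$. On it either $t=0$, or $\delta$ is constant on a dense open subset. So the variety is Legendrian by proposition \ref{prop:theta} and lemma \ref{lem:cone}.

Conversely, let $X\subset Y$ be irreducible and Legendrian. If $t=0$ on $\hat X$, then $\hat X\subset\bigcup_kN_k$. Otherwise proposition \ref{prop:theta}(i) shows that $\delta$ equals a constant $c$ on a dense open subset of $\hat X$. This subset lies in the union of the finitely many $I_\mu$ with $\mu^{-2m}=c$. In both cases $X$ lies in a finite union of listed varieties. As $X$ is irreducible and has the same dimension as they do, it is one of them.
\end{proof}

\subsection{Degenerate matrices}\label{sec:deg}

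One observation accounts for the singular cases in both families.

\begin{lem}\label{lem:sing}
Let $X\subset\PP(V)$ be Legendrian. Suppose that $\hat X$ contains $(A,0)$ whenever $\rk A\le2$, and contains $(E_{11},sE_{22})$ for all $s\in\CC$. Then $X$ is singular at $[E_{11},0]$.
\end{lem}

\begin{proof}
The cone contains the lines through $(E_{11},0)$ in the $m^2$ directions $(E_{ij},0)$ and in the direction $(0,E_{22})$. So its Zariski tangent space at this point has dimension at least $m^2+1>\dim\hat X$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:deg}]
For $k=0$ and $k=m$ we get the linear spaces $\{A=0\}$ and $\{B=0\}$. For $2\le k\le m-1$ the variety is singular by lemma \ref{lem:sing}. Exchanging $A$ and $B$ replaces $k$ with $m-k$, so it is also singular for $1\le k\le m-2$.

Only $(m,k)=(2,1)$ is left. Here $\adj$ is a linear automorphism of $M$, and the classes of rank one matrices form the Segre surface $\PP^1\times\PP^1\subset\PP(M)$. Hence the points $[xA,\,y\adj A]$ with $\rk A=1$ and $[x,y]\in\PP^1$ form a Segre variety $\PP^1\times\PP^1\times\PP^1$. It lies in the irreducible threefold $\Xdeg(2,1)$, so the two are equal.
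\end{proof}

\subsection{Invertible matrices}\label{sec:inv}

We prove the four parts of theorem \ref{thm:inv} in turn.

\subsubsection{Case $m=2$ --- linear subspace}

\begin{proof}[Proof of (a)]
On $\Sl_2$ we have $g^{-1}=\adj g$. So $\Xinv(2)$ is the projectivised graph of the linear map $\adj$.
\end{proof}

\subsubsection{Case $m=3$ --- hyperplane section of $Gr(3,6)$}

Recall that $Gr:=Gr(3,6)\subset\PP^{19}$ has Picard group generated by $\cO(1)$, canonical bundle $\cO(-6)$, and $H^1(\cO_{Gr})=0$. The Pl\"ucker coordinates $p_{ijk}$ form a basis of $H^0(\cO_{Gr}(1))$. We also use two classical theorems.
\begin{itemize}
\item (Lefschetz, see \cite[\S3.1]{La}.) A smooth hyperplane section of a connected projective manifold of dimension at least $4$ is connected, and restriction to it is an isomorphism of Picard groups.
\item (Frobenius \cite{Fr}.) A linear map $M\to M$ preserving $\det$ has the form $A\mapsto uAv^{-1}$ or $A\mapsto uA^Tv^{-1}$ with $(u,v)\in G$. In particular, the group of such maps has the image of $G$ as its identity component.
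\end{itemize}

\begin{proof}[Proof of (b)]
Let $Z:=Gr\cap\{p_{123}=p_{456}\}$. The row space of $(\Id\mid g)$ has $p_{123}=1$ and $p_{456}=\det g$. Up to sign, its other Pl\"ucker coordinates are the entries of $g$ and of $\adj g$. So we can identify the hyperplane with $\PP(\CC\oplus V)$, with coordinates $[\lambda,A,B]$, in such a way that
\[
Z\cap\{\lambda\ne0\}=\{[1,g,g^{-1}]\mid g\in\Sl_3\}\simeq\Sl_3 .
\]

\medskip\noindent\textbf{Smoothness and Picard group.}
Each standard chart of $Gr$ is a space of $3\times3$ matrices $z$, in which $p_{123}$ and $p_{456}$ are complementary minors up to sign. After renumbering, the equation of $Z$ is therefore
\[
\det z=\pm1\qquad\text{or}\qquad z_{11}=\pm(z_{22}z_{33}-z_{23}z_{32}).
\]
Both define smooth hypersurfaces. By the Lefschetz theorem $Z$ is irreducible, hence a compactification of $\Sl_3$, and $\cO(1)$ generates $\Pic Z\simeq\mathbb Z$. By adjunction $K_Z=\cO(-5)$.

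\medskip\noindent\textbf{Isomorphism with $\Xinv(3)$.}
The following equations hold at the points $\lambda(1,g,g^{-1})$, and hence on all of $\hat Z$:
\begin{gather}
\adj A=\lambda B,\qquad \adj B=\lambda A,\label{eq:adj}\\
\det A=\lambda^3,\qquad\det B=\lambda^3,\qquad AB=\lambda^2\Id.\label{eq:det}
\end{gather}
By \eqref{eq:det} we have $[1,0,0]\notin Z$. So forgetting $\lambda$ is a morphism from $Z$ onto $\Xinv(3)$, and it pulls $\cO(1)$ back to $\cO(1)$. By \eqref{eq:adj},
\[
\lambda=\frac{(\adj A)_{ij}}{B_{ij}}\ \text{ where }B_{ij}\ne0,
\qquad
\lambda=\frac{(\adj B)_{ij}}{A_{ij}}\ \text{ where }A_{ij}\ne0 .
\]
These open sets cover $\Xinv(3)$, so the formulas define an inverse morphism.

\medskip\noindent\textbf{Automorphism group.}
The sequence $0\to\cO_{Gr}\to\cO_{Gr}(1)\to\cO_Z(1)\to0$ shows that $Z\subset\PP(\CC\oplus V)$ is embedded by a complete linear system. Automorphisms preserve the ample generator of $\Pic Z$, so they are projective transformations. Thus any element of the Lie algebra of $\Aut Z$ is induced by a linear vector field $\xi=(\ell,P,Q)$ on $\CC\oplus M\oplus M$ tangent to $\hat Z$. We find $\xi$ by differentiating \eqref{eq:adj} and \eqref{eq:det} along it.

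For $g=\diag(\varepsilon^{-2},\varepsilon,\varepsilon)$, the point $\varepsilon^2(1,g,g^{-1})$ tends to $(0,E_{11},0)$ as $\varepsilon\to0$. By $G$-invariance, $\hat Z$ contains $(0,A,0)$ for every $A$ of rank one. Differentiating $\adj B=\lambda A$ at this point gives $\ell(0,A,0)=0$. By symmetry $\ell(0,0,B)=0$ for $B$ of rank one. Rank one matrices span $M$, so $\ell$ is a multiple of $\lambda$. After subtracting a multiple of the Euler field, which acts trivially on $Z$, we have $\ell=0$.

Now differentiating \eqref{eq:det} at $(1,g,g^{-1})$ gives
\begin{equation}\label{eq:lin}
\tr(g^{-1}P)=0,\qquad\tr(gQ)=0,\qquad Pg^{-1}+gQ=0 .
\end{equation}
Write $P=P_0+P_1(g)+P_2(g^{-1})$, with $P_0$ constant and $P_1,P_2$ linear, and do the same for $Q$. Replacing $g$ with $\zeta g$, where $\zeta^3=1$, multiplies the term with index $j$ by $\zeta^j$. So each identity in \eqref{eq:lin} splits into three, according to the power of $\zeta$. Among the resulting identities are
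\[
\tr(g^{-1}P_0)=\tr(gQ_0)=0,\quad
P_2(g^{-1})g^{-1}+gQ_0=0,\quad
\tr\big(g^{-1}P_1(g)\big)=0 .
\]
Since $\Sl_3$ spans $M$, we get $P_0=Q_0=0$ and then $P_2=0$. Hence the flow of $\xi$ on $\Sl_3\subset Z$ is the restriction of the linear flow $\exp(sP_1)$ on $M$. The last identity says that the derivative of $\det$ along $P_1$ vanishes on $\Sl_3$, and so by homogeneity on $M$. By Frobenius' theorem the flow comes from $G$.

Therefore $(\Aut Z)^0$ is the image of $G$. The kernel of the action is $\{(\zeta\Id,\zeta\Id)\mid\zeta^3=1\}$. Finally, $(\Aut Z)^0$ preserves the proper open subset $\Sl_3$, so $Z$ is not homogeneous.
\end{proof}

\subsubsection{Case $m=4$ --- spinor variety $\mathbb S_6$}

We recall the definition of the spinor variety, see \cite{Ch} and \cite[lecture 20]{FH}. Let $W$ be a non-degenerate quadratic space of dimension $2n$. Its Clifford algebra $\Cl(W)$ has a unique module of dimension $2^n$. Under the even part $\Cl^0(W)$ this module splits into the two half-spin modules $S_\pm$, each of dimension $2^{n-1}$, and $\Cl^0(W)=\operatorname{End}S_+\oplus\operatorname{End}S_-$. A non-zero spinor is \emph{pure} if an $n$-dimensional isotropic subspace of $W$ annihilates it. The pure spinors in either $\PP(S_\pm)$ form the spinor variety $\mathbb S_n$, which is irreducible of dimension $\binom n2$.

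\begin{proof}[Proof of (c)]
Let $(E,q)$ be a non-degenerate quadratic space of dimension $6$. The group $\Spin(E)\subset\Cl^0(E)$ is isomorphic to $\Sl_4$, and its half-spin modules are the standard representation and its dual. After transposing the second factor, we obtain a linear isomorphism $\Cl^0(E)\simeq V$ which takes $\Spin(E)$ to $\{(g,g^{-1})\mid g\in\Sl_4\}$.

Give $W:=E\oplus E$ the quadratic form $q(v)-q(w)$. For even or odd $x\in\Cl(E)$ put
\[
(v,w)\cdot x:=vx-(-1)^{\deg x}xw .
\]
Applying this operator twice gives $(q(v)-q(w))x$. So $\Cl(E)$ is a $\Cl(W)$-module of dimension $2^6$, and its $\Cl^0(W)$-submodule $\Cl^0(E)\simeq V$ is a half-spin module.

An element $x\in\Spin(E)$ acts on $E$ by the isometry $w\mapsto xwx^{-1}$. The subspace $\{(xwx^{-1},w)\mid w\in E\}$ is therefore isotropic of dimension $6$, and it annihilates $x$. Hence $x$ is pure, and $\Xinv(4)\subset\mathbb S_6$. Both varieties are irreducible of dimension $15$, so they coincide.
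\end{proof}

\subsubsection{Case $m\ge5$ --- singular varieties}

\begin{proof}[Proof of (d)]
Let $s\ne0$, and consider the following elements of $\Sl_m$:
\[
g=\diag(\varepsilon^{-1},\varepsilon s^{-1},s,1,\dots,1),\qquad
h=\diag(\varepsilon^{-3},\varepsilon^{-3},\varepsilon^2,\varepsilon^2,\varepsilon^2,1,\dots,1).
\]
As $\varepsilon\to0$ we have
\[
\varepsilon\,(g,g^{-1})\to(E_{11},sE_{22}),\qquad
\varepsilon^3(h,h^{-1})\to(E_{11}+E_{22},0).
\]
The $G$-orbit of the second limit consists of all $(A,0)$ with $\rk A=2$. The cone over $\Xinv(m)$ is closed and $G$-invariant, so lemma \ref{lem:sing} applies.
\end{proof}

\end{document}
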